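\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tn}{\mathbf t}
\newcommand{\dint}{\,\mathrm d}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Nuclear embeddings and entropy numbers\\ for general pairs of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the nuclearity of the embedding of the Bessel potential space $H^s_p(\rn,w)$ into $L_q(\rn,v)$ for all $s>0$ and $1<p,q<\infty$. No Muckenhoupt or doubling condition is imposed: $v$ and $w^{1-p'}$ are locally integrable, and the latter varies moderately at infinity. This comes from a theory for two arbitrary measures $\sigma,\mu$. For Riesz potentials and elliptic singular integrals from $L_p(\sigma)$ to $L_q(\mu)$ we determine the entropy numbers, in every Lorentz scale, by one sequence built from local Muckenhoupt constants. If $q<p$ or $p=q=2$, the operator is nuclear if, and only if, this sequence is summable. The main tools are a determinant inequality for singular kernels and a decomposition adapted to both measures.
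\end{abstract}

\section{Introduction}

An operator $T$ between Banach spaces is \emph{nuclear}, in the sense of Grothendieck \cite{Gr}, if it is the sum of a series of rank one operators with summable norms. The infimum of the sums of these norms is the nuclear norm $\nu(T)$. In Hilbert spaces one obtains the trace class. Tong \cite{To} proved that a diagonal operator from $\ell_p$ to $\ell_q$, $1<p,q<\infty$, is nuclear exactly when its diagonal lies in $\ell_\tn$, where
\[
\frac1\tn=1-\Big(\frac1p-\frac1q\Big)_+ .
\]

Nuclear Sobolev embeddings on bounded domains were characterised in \cite{Tr}, see also \cite{CDK}, and \cite{HLS} for quasi-bounded domains. Haroske and Skrzypczak \cite{HS2} settled the question for Besov and Triebel-Lizorkin spaces with model weights of polynomial type, and for Besov spaces with logarithmic perturbations of them. Their work belongs to the programme of Edmunds and Triebel \cite{ET}, in which the spectrum of an operator such as $v_2(\id-\Delta)^{-s/2}v_1$ is studied through entropy and approximation numbers. Sharp results on these numbers are known for many special weights, cf.\ \cite{HS1,Va}. The underlying question is how the degree of compactness depends on the two weights when these have no prescribed structure.

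Answers are known in particular situations. The one-dimensional Hardy operator with two weights is treated in \cite{EEH,LL}. When only the target measure is arbitrary, one has the estimates of Birman and Solomyak \cite{BS} and, for analytic functions, the criterion of Luecking \cite{Lu}. Closest to our subject is Parfenov's nuclearity criterion \cite{Pa}, where the smoothness exceeds the dimension and the source weight is a power of a distance. For two arbitrary measures, boundedness was characterised by testing conditions for Riesz potentials \cite{Sa} and for the Hilbert transform \cite{LSSU,La}; see \cite{LSWWW} for recent work on compactness. We know of no published criterion for nuclearity, or for the decay of entropy numbers, in this generality.

Let $\sigma,\mu$ be arbitrary locally finite measures on $\rn$, and let $T:L_p(\sigma)\to L_q(\mu)$ have a smooth kernel of modulus comparable to $|x-y|^{-\lambda}$, $\lambda>0$. Let $\tau_n$ be the supremum of those $t$ for which there are $n$ disjoint rings, each having a local Muckenhoupt constant at least $t$. A ring is a cube with at most one dyadic subcube removed. Our first main result, Theorem~\ref{thm-e}, says that for all $1<p,q<\infty$, $0<u\le\infty$ and $\rho>(\frac1q-\frac1p)_+$,
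\[
(e_n(T))_n\in\ell_{r,u}\iff(\tau_n)_n\in\ell_{1/\rho,u},\qquad \frac1r=\rho+\frac1p-\frac1q .
\]
The second one, Theorem~\ref{thm-n}, gives in particular
\[
\nu(T)\sim\sum_{n=1}^\infty\tau_n\qquad\text{if } q<p\ \text{ or }\ p=q=2,
\]
with constants independent of the measures. This solves the two-weight trace class problem for Riesz potentials and for the Hilbert, Cauchy and Beurling transforms. No testing condition appears.

Finally, let $v\not\equiv0$ and $w^{1-p'}$ be locally integrable, and let the integrals of $w^{1-p'}$ over the unit lattice cubes $Q_m$ vary at most polynomially. By Theorem~\ref{thm-w}, the embedding $H^s_p(\rn,w)\hookrightarrow L_q(\rn,v)$ is nuclear if, and only if,
\[
\begin{cases}
\text{either}& q<p\ \text{ and }\ \sum_n\bar\tau_n<\infty,\\[1ex]
\text{or}& p\le q,\ \ s>d\ \text{ and }\ \Big(\big(\int_{Q_m}w^{1-p'}\big)^{1/p'}\big(\int_{Q_m}v\big)^{1/q}\Big)_m\in\ell_\tn .
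\end{cases}
\]
Here $\bar\tau_n$ is a local version of $\tau_n$. The questions we leave open are listed in Remark~\ref{rem-open}.

Wavelet characterisations are not available for such weights. Our upper estimates come from cutting the operator along cubes selected by the two measures. The lower estimates are harder, since there is no doubling condition to make the interaction of different rings small. We show that it is nevertheless small in the sense of determinants.

Section~\ref{sec-pre} contains the definitions and the known results that we use. Entropy numbers are studied in Section~\ref{sec-e}. Section~\ref{sec-n} deals with nuclearity, first for arbitrary measures and then for weighted spaces.

\section{Weights, kernels and function spaces}\label{sec-pre}

Throughout $1<p,q<\infty$, $\frac1p+\frac1{p'}=1$ and $\frac1{p^*}=(\frac1q-\frac1p)_+$. Note that $\frac1\tn>\frac1{p^*}$. The letters $\sigma,\mu$ denote positive Borel measures on $\rn$ which are finite on bounded sets. Scalars are complex and $\langle\cdot,\cdot\rangle$ is the bilinear integral pairing. Balls are open. Cubes are half-open and parallel to the axes, with side length $\ell(Q)$ and centre $z_Q$. We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $Q_m=m+[0,1)^d$, $m\in\Z^d$. For a non-increasing sequence the Lorentz quasi-norm is taken as
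\[
\|\tau\,|\,\ell_{r,u}\|=\big\|(2^{j/r}\tau_{2^j})_{j\ge0}\,|\,\ell_u\big\| .
\]
The constants in $\lesssim$ and $\sim$ may depend on $d$, the exponents and the kernel bounds below. They do not depend on the measures, except through \eqref{temp} in Section~\ref{sec-w}.

\subsection{Pairs of measures}

Fix $\lambda\in\R$ and put, for $r>0$,
\[
k(r)=r^{-\lambda}\ \text{ if }\lambda>0,\qquad k(r)=\log(e+1/r)\ \text{ if }\lambda=0,\qquad k(r)=1\ \text{ if }\lambda<0 .
\]

\begin{definition}\label{def-tau}
(i) The \emph{Muckenhoupt constant} $[E]$ of a bounded Borel set $E$ is the supremum, over $z\in\rn$ and $r>0$, of the two quantities
\begin{align}
&\sigma(E\cap B(z,r))^{1/p'}\Big(\int_{E\setminus B(z,2r)}k(|x-z|)^q\dint\mu(x)\Big)^{1/q},\label{M1}\\
&\mu(E\cap B(z,r))^{1/q}\Big(\int_{E\setminus B(z,2r)}k(|y-z|)^{p'}\dint\sigma(y)\Big)^{1/p'}.\nonumber
\end{align}
(ii) A \emph{ring} is a set $Q\setminus Q'$, where $Q$ is a cube and $Q'$ is either empty or a proper subcube obtained from $Q$ by repeated bisection. We put
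\[
\tau_n=\tau_n^{p,q}(\sigma,\mu)=\sup\Big\{\min_{1\le i\le n}[R_i]:\ R_1,\dots,R_n\text{ pairwise disjoint rings}\Big\}.
\]
\end{definition}

Clearly $[E]$ increases with $E$, and $\tau=(\tau_n)_n$ is non-increasing.

\begin{remark}
Quantities like \eqref{M1} go back to Muckenhoupt \cite{Mu}. For potentials they occur in the boundedness criterion of Gabidzashvili and Kokilashvili, cf.\ \cite{SW}. Counting intervals with large local constants is the method of \cite{EEH}, and rings were used for adaptive approximation in \cite{CDPX}.
\end{remark}

\begin{lemma}\label{lem-sep}
For $L\ge1$ there is $N=N(d,L)\in\N$ such that among any $Nn$ disjoint rings one can find $R_1,\dots,R_n$ with
\begin{equation}\label{sep}
\dist(R_i,R_j)\ge L\diam R_i,\qquad i<j .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in R=Q\setminus Q'$ and $0<r\le\diam R$. Bisection of $Q$ gives a cube $P\ni x$ with $r/2\le\diam P<r$. As $P\not\subset Q'$, at least half of $P$ lies in $R$. Hence $|R\cap B(x,r)|\gtrsim r^d$.

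Let $R_1$ be a ring of least diameter $D$. Every ring at distance less than $LD$ from $R_1$ occupies a volume $\gtrsim D^d$ in one fixed ball of radius $(L+2)D$. So there are at most $N$ of them, including $R_1$. We remove them and repeat.
\end{proof}

\subsection{Kernels and weighted spaces of type $H^s_p$}

\begin{definition}
A \emph{kernel of order $\lambda$} is a $C^\infty$ function $K$ on $\{(x,y)\in\R^{2d}:x\ne y\}$ with
\begin{equation}\label{ker}
|\partial^\alpha K(x,y)|\le C_\alpha\,k(|x-y|)\,|x-y|^{-|\alpha|}\qquad\text{for all multi-indices }\alpha .
\end{equation}
It is \emph{elliptic} if $|K(x,y)|\ge c\,k(|x-y|)$ for some $c>0$. A bounded operator $T:L_p(\sigma)\to L_q(\mu)$ is \emph{associated} with $K$ if
\[
\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\dint\sigma(y)\dint\mu(x)
\]
whenever $f$ and $g$ are bounded and vanish outside two bounded sets of positive distance.
\end{definition}

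This relation does not detect multiplication operators. We therefore single out
\[
T_Kf(x)=\int_{y\ne x}K(x,y)f(y)\dint\sigma(y),
\]
and say that $T_K$ \emph{exists} if the same formula with $|K|$ defines a bounded operator from $L_p(\sigma)$ to $L_q(\mu)$. Then $T_K$ is associated with $K$. Our lower estimates hold for all associated operators, and our upper estimates hold for $T_K$.

\begin{example}
The Riesz kernel $|x-y|^{s-d}$, $0<s<d$, is elliptic of order $d-s$. The kernel $(x-y)^{-1}$ on $\R$ and the kernels $(x-y)^{-1}$, $(x-y)^{-2}$ on $\mathbb C$ are elliptic of positive order as well.

The Bessel kernel $G_s$, $s>0$, is the convolution kernel of $(\id-\Delta)^{-s/2}$. It is positive, and it decays exponentially at infinity with all derivatives. With $\lambda=d-s$ the function $G_s(x-y)$ satisfies \eqref{ker}, and $G_s(x)\sim k(|x|)$ on bounded sets, cf.\ \cite{AS}.
\end{example}

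\begin{definition}\label{def-H}
Let $0<w<\infty$ a.e. Assume that $\mathrm d\sigma=w^{1-p'}\mathrm dx$ is finite on bounded sets and that, for some $C,\gamma\ge0$,
\begin{equation}\label{temp}
\sigma(Q_m)\le C\langle m-m'\rangle^\gamma\sigma(Q_{m'}),\qquad m,m'\in\Z^d .
\end{equation}
For $s>0$ the space $H^s_p(\rn,w)$ consists of the functions $G_s*h$ with finite norm $(\int|h|^pw\dint x)^{1/p}$.
\end{definition}

\begin{remark}\label{rem-H}
Local finiteness of $\sigma$ just means that $L_p(\rn,w)$ consists of locally integrable functions, and \eqref{temp} puts no restriction on the local behaviour of $w$. Both conditions hold for $w\in\mathcal A_p$, and then $H^s_p(\rn,w)=F^s_{p,2}(\rn,w)$, cf.\ \cite{Bu}. The substitution $h=fw^{1-p'}$ identifies
\begin{equation}\label{emb}
\id:H^s_p(\rn,w)\to L_q(\mu)
\end{equation}
isometrically with $T_K:L_p(\sigma)\to L_q(\mu)$, where $K(x,y)=G_s(x-y)$. For general $\mu$ this is the meaning of the trace operator \eqref{emb}.
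\end{remark}

\subsection{Operator ideals}

The entropy number $e_n(T)$ is the infimum of all $\varepsilon$ such that $2^{n-1}$ balls of radius $\varepsilon$ cover the image of the unit ball. The approximation number $a_n(T)$ is the distance of $T$ from the operators of rank less than $n$. For quasi-Banach operator ideals $\mathfrak A$ we refer to \cite{Pi}. Each of them satisfies, for some $\kappa\in(0,1]$,
\begin{equation}\label{kappa}
\Big\|\sum_iS_i\,\Big|\,\mathfrak A\Big\|^\kappa\lesssim\sum_i\|S_i\,|\,\mathfrak A\|^\kappa .
\end{equation}
Let $\id_m:\ell_p^m\to\ell_q^m$ be the identity. We say that $\mathfrak A$ has \emph{order} $\rho>0$ if $\|\id_m|\,\mathfrak A\|\lesssim m^\rho$. We shall use the following known facts.

\begin{proposition}\label{tools}
\begin{itemize}
\item[\upshape(i)] For $\rho>1/p^*$ the ideal $\mathfrak E_\rho$ with quasi-norm $\sup_nn^{\rho+\frac1p-\frac1q}e_n(T)$ has order $\rho$. If $q\le p$, the same holds with $a_n$ in place of $e_n$.
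\item[\upshape(ii)] $\|(e_n(T))\,|\,\ell_{r,u}\|\lesssim\|(a_n(T))\,|\,\ell_{r,u}\|$ for $0<r<\infty$, $0<u\le\infty$.
\item[\upshape(iii)] The operator from $\ell_p$ to $\ell_q$ with diagonal $b$ has nuclear norm $\|b\,|\,\ell_\tn\|$. In particular, the nuclear operators form an ideal of order $1/\tn$.
\item[\upshape(iv)] For bounded $T:L_p(\sigma)\to L_q(\mu)$ one has $\nu(T)=\sup|\tr(TF)|$, taken over all $F:L_q(\mu)\to L_p(\sigma)$ of finite rank with $\|F\|\le1$. If the supremum is finite, then $T$ is nuclear.
\item[\upshape(v)] Let $p\le2\le q$, $\frac1{\tilde p}=\frac1p-\frac12$ and $\frac1{\tilde q}=\frac12-\frac1q$. Every bounded $F:L_q(\mu)\to L_p(\sigma)$ has the form $Fh=\phi\,F_0(\psi h)$, where $\|F_0:L_2(\mu)\to L_2(\sigma)\|\lesssim\|F\|$ and
\begin{equation}\label{dens}
\phi,\psi\ge0,\qquad\|\phi\,|\,L_{\tilde p}(\sigma)\|\le1,\qquad\|\psi\,|\,L_{\tilde q}(\mu)\|\le1 .
\end{equation}
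\end{itemize}
\end{proposition}

Part (i) follows from Sch\"utt's estimates \cite{Sc}, see \cite[Sect.~3.2]{ET}, and for $a_n$ from $\|\id_m\|=m^{1/p^*}$. Part (ii) is Carl's inequality \cite{Ca}, and (iii) is Tong's theorem \cite{To}. Part (iv) is trace duality for reflexive spaces with the metric approximation property \cite{DF}. Part (v) is Maurey's factorisation theorem \cite{Ma}, applied on both sides.

\section{Entropy numbers}\label{sec-e}

Given $1/p^*<\rho_0<\rho_1$ and a non-increasing sequence $\tau$, we write
\[
\Theta_n(\tau)=\sup_{m\in\N}\ \min\big\{(m/n)^{\rho_0},(m/n)^{\rho_1}\big\}\,\tau_m .
\]

\begin{theorem}\label{thm-e}
Let $K$ be elliptic of order $\lambda>0$, and let $\sigma,\mu$ be arbitrary.
\begin{itemize}
\item[\upshape(i)] There is $N\in\N$, independent of the measures, such that every operator $T$ associated with $K$ satisfies $\|T\|\gtrsim\tau_1$ and
\[
e_n(T)\gtrsim n^{\frac1q-\frac1p}\,\tau_{Nn},\qquad n\in\N .
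\]
\item[\upshape(ii)] Let $1/p^*<\rho_0<\rho_1$ and $\sup_nn^{\rho_0}\tau_n<\infty$. Then $T_K$ exists, and
\begin{equation}\label{upper}
e_n(T_K)\lesssim n^{\frac1q-\frac1p}\,\Theta_n(\tau),\qquad n\in\N .
\end{equation}
\item[\upshape(iii)] Let $\rho>1/p^*$, $0<u\le\infty$ and $\frac1r=\rho+\frac1p-\frac1q$. Some operator associated with $K$ has entropy numbers in $\ell_{r,u}$ if, and only if, $\tau\in\ell_{1/\rho,u}$. In that case $T_K$ exists and
\[
\|(e_n(T_K))\,|\,\ell_{r,u}\|\sim\|\tau\,|\,\ell_{1/\rho,u}\| .
\]
\end{itemize}
If $q\le p$, then {\upshape(ii)} and {\upshape(iii)} also hold for the approximation numbers.
\end{theorem}

\begin{remark}
If $\tau_n\sim n^{-\rho}(\log(n+1))^\beta$ with $\rho>1/p^*$ and $\beta\in\R$, then (i) and (ii) give $e_n(T_K)\sim n^{1/q-1/p}\tau_n$. With $p=q$, $\mathrm d\sigma=|v_1|^{p'}\mathrm dx$ and $\mathrm d\mu=|v_2|^p\mathrm dx$, the theorem describes the operator $v_2(-\Delta)^{-s/2}v_1$ in $L_p(\rn)$, $0<s<d$, for all $v_1\in L_{p'}^{\rm loc}$ and $v_2\in L_p^{\rm loc}$. For $p=2$ it covers the trace class and all smaller Schatten classes.
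\end{remark}

\subsection{A determinant inequality}

The next estimate contains no factor $n!$, and this is what makes it useful. Bounds with this feature are familiar for other matrices from the theory of fermions, cf.\ \cite{PS}. Step~2 of the proof is a version of the counting of well-separated pairs in \cite{CK}.

\begin{proposition}\label{prop-det}
Let $K$ satisfy \eqref{ker} with $\lambda>0$, and let $L\ge3\sqrt d$. Let $x_i,y_i\in\rn$ and $r_i=|x_i-y_i|>0$, $i=1,\dots,n$, and assume
\[
\dist(\{x_i,y_i\},\{x_j,y_j\})\ge Lr_i,\qquad i<j .
\]
Put $D_{ij}=K(x_i,y_j)$ for $i\ne j$, and $D_{ii}=0$. Then
\[
|\det D|\le(CL^{-\lambda/2})^n\prod_{i=1}^nr_i^{-\lambda},
\]
where $C$ depends only on $d$, $\lambda$ and the constants in \eqref{ker}.
\end{proposition}

\begin{proof}
\emph{Step 1}.\quad We claim that every permutation $\pi$ without fixed points satisfies
\begin{equation}\label{cycle}
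\prod_i|x_i-y_{\pi(i)}|\ge(L/3)^{n/2}\prod_ir_i .
\end{equation}
Let $i$ be the smallest index in a cycle of length at least two. Put $h=\pi^{-1}(i)$, $j=\pi(i)$, $a=|x_h-y_i|$ and $b=|x_i-y_j|$. Then $a,b\ge Lr_i$, so that $|x_h-y_j|\le a+r_i+b\le3\max(a,b)$ and
\[
ab\ge(L/3)\,r_i\,|x_h-y_j| .
\]
We delete $i$ from the cycle and continue until one index is left. A cycle of length $l\ge2$ thus contributes a factor $(L/3)^{l-1}\ge(L/3)^{l/2}$. This proves \eqref{cycle}.

\emph{Step 2}.\quad For $x\ne y$ let $Q\ni x$ and $Q'\ni y$ be the largest standard dyadic cubes of equal side length $\ell$ with disjoint closures. The \emph{boxes} $Q\times Q'$ so obtained form a partition of $\{x\ne y\}$, and $\ell\le|x-y|\le4\sqrt d\,\ell$ on each of them. We show that at most $Cn$ boxes contain a pair $(x_i,y_j)$.

Enumerate the $2n$ points as $z_1,z_2,\dots$, choosing each $z_m$ as far as possible from the set of its predecessors. Call this distance $\delta_m$, with $\delta_1=\infty$. The sequence $(\delta_m)$ is non-increasing, and each of the $2n$ points is at distance less than $\ell/4$ from $\{z_m:\delta_m\ge\ell/4\}$. If a box of side length $\ell$ contains $(x_i,y_j)$, this set therefore has two different elements within $\ell/4$ of $x_i$ and of $y_j$, respectively. The later one, $z_m$, satisfies $\ell/4\le\delta_m\le5\sqrt d\,\ell$. Thus $\ell\sim\delta_m$, and both cubes lie within $C\delta_m$ of $z_m$. For given $m$ only boundedly many boxes have these properties.

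\emph{Step 3}.\quad Dyadic cubes are nested or disjoint. So we can reorder the rows of $D$ in such a way that the $x_i$ in any dyadic cube are consecutive, and likewise, separately, the columns. Each box then corresponds to a block of consecutive rows and columns. Since $L>\sqrt d$, a box contains at most one of the original pairs $(x_i,y_i)$. If it does, we delete this position and divide the rest into at most four blocks. The remaining positions of $D$ are now partitioned into at most $Cn$ blocks $I_\beta\times J_\beta$, where $I_\beta,J_\beta$ are intervals. Let $\ell_\beta$ be the side length of the corresponding box.

Multiply $K$ by a smooth cut-off function which equals $1$ on $Q\times Q'$ and is supported in $\frac32Q\times\frac32Q'$, and expand in a Fourier series of period $2\ell_\beta$. By \eqref{ker} the coefficients are $O(\ell_\beta^{-\lambda}\langle\xi\rangle^{-M})$ for every $M$, where $\xi=(\xi',\xi'')\in\pi\Z^{2d}$. Hence
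\[
D_{ij}=\sum_{\beta,\xi}\ell_\beta^{-\lambda}\,\gamma_{\beta,\xi}\,U_{i,(\beta,\xi)}\,V_{j,(\beta,\xi)},\qquad\sum_\xi|\gamma_{\beta,\xi}|\le C,
\]
with
\[
U_{i,(\beta,\xi)}=\frac{\chi_{I_\beta}(i)\,e^{\mathrm i\xi'\cdot x_i/\ell_\beta}}{\langle\xi\rangle^{2d+2}},\qquad
V_{j,(\beta,\xi)}=\frac{\chi_{J_\beta}(j)\,e^{\mathrm i\xi''\cdot y_j/\ell_\beta}}{\langle\xi\rangle^{2d+2}} .
\]
Here the indices refer to the new orders.

We claim that all $n\times n$ minors of $U$ and $V$ are bounded by $C^n$. Replace every row of $U$ but the first by its difference with the preceding row. This does not change the minors. The sum of the moduli of all new entries is at most
\[
C\sum_\beta1+C\sum_{i=2}^n\ \sum_{\beta:\ i-1,\,i\in I_\beta}\frac{|x_i-x_{i-1}|}{\ell_\beta}\le Cn .
\]
Indeed, in the inner sum $\ell_\beta\ge|x_i-x_{i-1}|/\sqrt d$, and each dyadic length occurs boundedly often. A determinant is bounded by the product of the $\ell_1$-norms of its rows. The claim follows from the inequality between geometric and arithmetic means. The argument for $V$ is the same.

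\emph{Step 4}.\quad The Cauchy-Binet formula, applied to partial sums in $\xi$, gives
\[
\pm\det D=\sum_{\#\Gamma=n}\det U_\Gamma\,\det V_\Gamma\prod_{(\beta,\xi)\in\Gamma}\ell_\beta^{-\lambda}\gamma_{\beta,\xi}.
\]
If $\det U_\Gamma\det V_\Gamma\ne0$, one can assign to each $(\beta,\xi)\in\Gamma$ a position in $I_\beta\times J_\beta$, using every row and every column once. In the original numbering these positions form a permutation without fixed points. So \eqref{cycle} yields
\[
\prod_{(\beta,\xi)\in\Gamma}\ell_\beta^{-\lambda}\le(CL^{-\lambda/2})^n\prod_ir_i^{-\lambda}.
\]
It remains to note that $\sum_\Gamma\prod_\Gamma|\gamma_{\beta,\xi}|\le\prod_{\beta,\xi}(1+|\gamma_{\beta,\xi}|)\le e^{Cn}$.
\end{proof}

\subsection{The lower estimate}

\begin{lemma}\label{lem-test}
Let $\lambda\in\R$, let $K$ satisfy \eqref{ker}, and let $T$ be associated with $K$. Let $R$ be a ring with $[R]>t>0$ such that $|K(x,y)|\ge c\,k(|x-y|)$ for distinct $x,y\in R$. Then there are bounded functions $f,g$, vanishing outside two subsets of $R$ of positive distance, with $\|f\,|\,L_p(\sigma)\|\le1$, $\|g\,|\,L_{q'}(\mu)\|\le1$ and
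\[
\langle Tf,g\rangle=c_1t,\qquad\iint k(|x-y|)\,|f(y)|\,|g(x)|\dint\sigma(y)\dint\mu(x)\le C_1t .
\]
The constants $c_1,C_1>0$ depend only on $d$, the exponents and the kernel bounds.
\end{lemma}

\begin{proof}
By symmetry we may assume that \eqref{M1}, with $E=R$, exceeds $t$. Put $X=R\setminus B(z,2r)$. Divide $R\cap B(z,r)$ into at most $C\delta^{-d}$ Borel sets of diameter at most $\delta r$. Let $Y$ be one of largest $\sigma$-measure, and fix $y_0\in Y$. If $\delta$ is a small constant, then
\[
|K(x,y)-K(x,y_0)|\le C\delta\,k(|x-z|)\le\tfrac12|K(x,y_0)|,\qquad x\in X,\ y\in Y .
\]
Let $f$ and $g$ be the normalised multiples of $\chi_Y$ and of
\[
\chi_X(x)\,k(|x-z|)^{q-1}\,\overline{K(x,y_0)}/|K(x,y_0)| .
\]
Then $\mathrm{Re}\langle Tf,g\rangle$ and the double integral are both equivalent to
\[
\sigma(Y)^{1/p'}\Big(\int_Xk(|x-z|)^q\dint\mu\Big)^{1/q}\gtrsim t .
\]
Finally we multiply $f$ by a suitable scalar of modulus at most $1$.
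\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-e}(i)]
\emph{Step 1}.\quad Lemma~\ref{lem-test} gives $\|T\|\gtrsim\tau_1$. Let $L$ be a large constant, take $N$ from Lemma~\ref{lem-sep}, and let $0<t<\tau_{Nn}$. We find rings $R_1,\dots,R_n$ with \eqref{sep} and $[R_i]>t$. Let $f_i,g_i$ be their test functions, and put
\[
A=\big(\langle Tf_j,g_i\rangle/(c_1t)\big)_{i,j=1}^n=I+A^0 .
\]
The diagonal of $A^0$ vanishes. For $J\subset\{1,\dots,n\}$ the principal minor $\det A^0_J$ equals
\[
(c_1t)^{-\#J}\int\det(D_{ij})_{i,j\in J}\ \prod_{i\in J}g_i(x_i)f_i(y_i)\dint\mu(x_i)\dint\sigma(y_i),
\]
with $D_{ij}$ as in Proposition~\ref{prop-det}. This is seen by expanding the determinant, as each variable occurs once in each term. By \eqref{sep} that proposition applies wherever the product is non-zero. We fix $L$ so large that $CL^{-\lambda/2}C_1/c_1\le1/10$, and obtain
\begin{equation}\label{minor}
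|\det A^0_J|\le10^{-\#J}.
\end{equation}

\emph{Step 2}.\quad Let $B$ be an $n\times n$ matrix with eigenvalues $\alpha_j$. Jensen's formula for the polynomial $\det(I+\zeta B)$ gives
\begin{equation}\label{jensen}
\prod_j\max(1,r|\alpha_j|)\le\max_{|\zeta|=r}|\det(I+\zeta B)|\le\sum_Jr^{\#J}|\det B_J| .
\end{equation}
For $B=A^0$ and $r=4$ the right-hand side is at most $1.4^n\le2^{n/2}$ by \eqref{minor}. Thus at most $n/2$ eigenvalues of $A^0$ have modulus $\ge1/2$. Consequently at least $n/2$ eigenvalues of $A$ have modulus $\ge1/2$. For $B=A$ and $r=128$ the left-hand side of \eqref{jensen} is therefore at least $8^n$. Hence there is a set $J$, with $1\le m=\#J\le n$, such that
\[
128^m\,|\det A_J|\ge4^n .
\]

\emph{Step 3}.\quad The rings are disjoint. So the maps $(\eta_j)\mapsto\sum_{j\in J}\eta_jf_j$ from $\ell_p^m$ to $L_p(\sigma)$ and $h\mapsto(\langle h,g_i\rangle)_{i\in J}$ from $L_q(\mu)$ to $\ell_q^m$ are contractions, and
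\[
e_n(T)\ge c_1t\,e_n(A_J:\ell_p^m\to\ell_q^m).
\]
The $2m$-th root of the volume of the unit ball of $\ell_p^m$ is equivalent to $m^{-1/p}$. Comparing volumes in $\mathbb C^m=\R^{2m}$ we find
\[
e_n(A_J)\gtrsim2^{-\frac n{2m}}|\det A_J|^{\frac1m}m^{\frac1q-\frac1p}\gtrsim2^{\frac nm}m^{\frac1q-\frac1p}\ge n^{\frac1q-\frac1p}.
\]
It remains to let $t\to\tau_{Nn}$.
\end{proof}

\subsection{The upper estimate}

Until the end of Proposition~\ref{prop-dec}, $\lambda$ is any real number and ellipticity is not needed. We call $S:L_p(\sigma)\to L_q(\mu)$ \emph{subordinate} to a non-increasing sequence $\tau$ if it is a finite sum $S=\sum_{j\ge0}S_j$ such that
\begin{equation}\label{sub}
\|S_j\,|\,\mathfrak A\|\le C_{\mathfrak A,\rho}\,2^{j\rho}\,\tau_{2^j}
\end{equation}
for every $\rho>0$ and every ideal $\mathfrak A$ of order $\rho$. A family of operators is \emph{uniformly} subordinate if the same constants serve for all its members. The next lemma is the usual operator ideal technique, cf.\ \cite{HS1}.

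\begin{lemma}\label{lem-sub}
Let $1/p^*<\rho_0<\rho_1$ and $\sup_nn^{\rho_0}\tau_n<\infty$. Let the operators $S^{(l)}$, $l\in\N$, be uniformly subordinate to $\tau$. Then they are uniformly bounded. If they converge strongly to $T$, then
\[
e_n(T)\lesssim n^{\frac1q-\frac1p}\Theta_n(\tau)\qquad\text{and}\qquad\nu(T)\lesssim\|\tau\,|\,\ell_{\tn,1}\| .
\]
If $q\le p$, the first estimate also holds for $a_n(T)$.
\end{lemma}

\begin{proof}
Let $S=S^{(l)}$, and choose $1/p^*<\rho_0'<\rho_0$ and $\rho_1'>\rho_1$. By \eqref{kappa}, \eqref{sub} and Proposition~\ref{tools}(i), summation of two geometric series gives
\[
\Big\|\sum_{2^j\le n}S_j\,\Big|\,\mathfrak E_{\rho_1'}\Big\|\lesssim n^{\rho_1'}\Theta_n,\qquad
\Big\|\sum_{2^j>n}S_j\,\Big|\,\mathfrak E_{\rho_0'}\Big\|\lesssim n^{\rho_0'}\Theta_n .
\]
Hence $e_{2n-1}(S)\lesssim n^{1/q-1/p}\Theta_n$. As $\Theta_n\sim\Theta_{n'}$ for $n\le n'\le2n$, this is the first estimate for $S$. For $n=1$ it gives uniform boundedness. Approximation numbers are treated in the same way, and the bound for $\nu(S)$ follows from Proposition~\ref{tools}(iii).

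If $e_n(T)>\varepsilon$, the unit ball contains $2^{n-1}+1$ points whose images have mutual distances greater than $\varepsilon$. This persists for $S^{(l)}$ with $l$ large, so $e_n(T)\le2\liminf e_n(S^{(l)})$. The bound for $a_n$ passes to the limit because the operators of rank less than $n$ in a closed ball form a compact set in the weak operator topology. For $\nu$ we use Proposition~\ref{tools}(iv).
\end{proof}

We use the standard shifted dyadic grids
\[
\mathcal D^a=\bigcup_{j\in\Z}\mathcal D^a_j,\qquad\mathcal D^a_j=\big\{2^{-j}(Q_m+(-1)^ja):m\in\Z^d\big\},\qquad a\in\{0,\tfrac13,\tfrac23\}^d .
\]
The cubes of $\mathcal D^a_{j+1}$ arise from those of $\mathcal D^a_j$ by bisection. For fixed $j$, the centres of the cubes of all the $\mathcal D^a_j$ form a translate of $2^{-j}\frac13\Z^d$. Choose non-negative functions $\varphi\in C_0^\infty((-\frac14,\frac14)^d)$ and $\eta\in C_0^\infty(\{\frac1{32}<|x|<\frac18\})$ with $\sum_m\varphi(x-m/3)=1$, and $\sum_j\eta(2^jx)=1$ for $x\ne0$. For a cube $P$ of one of the grids put
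\[
\theta_P(x,y)=\varphi\Big(\frac{y-z_P}{\ell(P)}\Big)\,\eta\Big(\frac{x-y}{\ell(P)}\Big).
\]
Then $\theta_P$ is supported in $P\times P$, and $\sum_P\theta_P(x,y)=1$ for $x\ne y$. For a finite family $\mathcal F$ of such cubes, let $S^{\mathcal F}$ be the integral operator with kernel $H=K\sum_{P\in\mathcal F}\theta_P$. Note that $H$ satisfies \eqref{ker} uniformly in $\mathcal F$.

\begin{proposition}\label{prop-dec}
If $\tau_1<\infty$, the operators $S^{\mathcal F}$ are uniformly subordinate to $\tau$. This remains true if $\tau$ is defined using only rings $Q\setminus Q'$ with $\ell(Q)\le\max_{P\in\mathcal F}\ell(P)$.
\end{proposition}

\begin{proof}
Fix $M\in\N$ with $2^M\ge96\sqrt d$. Dividing $\mathcal F$ into $3^dM$ parts, we may assume that it lies in one family $\mathcal T=\bigcup_{j\equiv j_0\bmod M}\mathcal D^a_j$. Each cube of $\mathcal T$ has $\Lambda=2^{Md}$ children in $\mathcal T$. Let $\ell_0$ be the least side length in $\mathcal F$. Let $\mathcal T_0$ be the finite set of those cubes of $\mathcal T$ which lie in a cube of $\mathcal F$ and have side length at least $2^{-M}\ell_0$. Its maximal elements are called \emph{roots} and its minimal elements \emph{leaves}. If $P$ is a leaf, then $H=0$ on $P\times P$.

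Let $Z\subset\mathcal T_0$ contain the roots. Its \emph{cells} are the non-empty sets
\[
P\setminus\bigcup\{P'\in Z:P'\subsetneq P\},\qquad P\in Z .
\]
They are unions of leaves and partition the union of the roots. A cube $P\in\mathcal T_0$ \emph{splits} a set $E$ if both $E\cap P$ and $E\setminus P$ are non-empty. It splits at most one cell, namely that of the smallest cube of $Z$ containing $P$. Adding $P$ to $Z$ replaces this cell $E$ by $E\cap P$ and $E\setminus P$. We call this a \emph{cut}. Finally, let $S_Z$ be the operator with kernel $H\sum_E\chi_{E\times E}$, the sum being taken over the cells of $Z$.

\emph{Step 1}.\quad We describe the effect of cuts. Let $P\in\mathcal T_0$ and $r=\sqrt d\,\ell(P)$. Suppose that $y\in P$, $x\notin P$ and $H(x,y)\ne0$. Then $\theta_{P'}(x,y)\ne0$ for some $P'\supsetneq P$. Hence $|x-y|>2^M\ell(P)/32\ge3r$, and $x\notin B(z_P,2r)$. For such $x$ we cut off $H(x,\cdot)$ smoothly inside $2P$ and expand in a Fourier series. By \eqref{ker},
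\[
H(x,y)=\sum_{\xi\in\pi\Z^d}h_\xi(x)\,e^{\mathrm i\xi\cdot y/\ell(P)},\qquad x\notin P,\ y\in P,
\]
where $h_\xi=0$ on $B(z_P,2r)$ and $|h_\xi(x)|\le c_\xi\,k(|x-z_P|)$, with a fixed rapidly decreasing sequence $(c_\xi)$. Since $P\subset B(z_P,r)$, the restriction of $H$ to $(E\setminus P)\times(E\cap P)$ is a sum of rank one kernels of norms at most $c_\xi[E]$. The same holds for $(E\cap P)\times(E\setminus P)$, by the second quantity in Definition~\ref{def-tau}(i).

Now let $Z'$ arise from $Z$ by cutting $m$ different cells, all with $[E]\le t$. For a fixed $\xi$ and a fixed one of the two types of products, the $m$ rank one operators act on disjoint sets. Their sum is $U\circ\id_m\circ\, V$ with $\|U\|\|V\|\le c_\xi t$. By \eqref{kappa}, for every ideal of order $\rho$,
\begin{equation}\label{round}
\|S_Z-S_{Z'}\,|\,\mathfrak A\|\lesssim m^\rho\,t .
\end{equation}

\emph{Step 2}.\quad For $n\in\N$ we construct a family $Z_n$, consisting of the roots and at most $Cn$ further cubes, such that each of its cells is a leaf or satisfies $[E]\le\tau_n$.

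Choose $P_1,P_2,\dots$ successively, as long as this is possible, taking $P_i$ minimal among the cubes of $\mathcal T_0$ which are not leaves and for which
\[
E_i=P_i\setminus(P_1\cup\dots\cup P_{i-1})
\]
satisfies $[E_i]>\tau_n$. No $P_i$ is contained in an earlier one, and the $E_i$ are disjoint. The set $E_i$ arises from $P_i$ by removing the maximal earlier cubes inside it, which we call its holes. Each $P_j$ is a hole of at most one $E_i$. So at least half of the $E_i$ have at most one hole, and these are rings. By the definition of $\tau_n$, fewer than $2n$ cubes are chosen.

Let $Z_n$ consist of the roots, the $P_i$ and their children. Each cell lies either in a root with all the $P_i$ removed, or in a set $P\setminus(P_1\cup\dots\cup P_{i-1})$ with $P$ a child of $P_i$. In the first case $[E]\le\tau_n$ because the selection has stopped. In the second case the minimality of $P_i$ shows that $P$ is a leaf or $[E]\le\tau_n$.

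\emph{Step 3}.\quad Let $Y,Z\subset\mathcal T_0$ contain the roots, and let $Z$ have $m$ further elements. Put $\vartheta=1-\frac1{4\Lambda}$. We refine $Y$ in rounds, numbered $i_0,i_0-1,\dots,0$, so that at most $m\vartheta^i$ different cells are cut in round $i$, and so that in the end every cell lies in a cell of $Z$.

Let $\omega(E)$ be the number of cubes of $Z$ which split $E$. At every stage the sum of $\omega(E)$ over the current cells is at most $m$. We claim that a cell with $\omega=\omega(E)\ge1$ has a cut with
\begin{equation}\label{balance}
\omega(E\cap P)\le\vartheta\omega,\qquad\omega(E\setminus P)\le\vartheta\omega .
\end{equation}
If $\omega\le3$, any $P\in Z$ which splits $E$ will do. Let $\omega\ge4$, and let $\omega_P$ count those cubes of $Z$ which split $E$ and lie in $P$. Then $\omega(E\cap P)\le\omega_P$ and $\omega(E\setminus P)\le\omega-\omega_P$. A minimal cube $P'$ with $\omega_{P'}>\omega/2$ has a child $P$ with
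\[
\frac\omega{4\Lambda}\le\frac{\omega/2-1}\Lambda\le\omega_P\le\frac\omega2 .
\]
This gives \eqref{balance}, which in turn forces $P$ to split $E$.

Choose $i_0\ge0$ with $m<\vartheta^{-i_0-1}$. In round $i$ we cut, according to \eqref{balance}, all cells with $\omega(E)\ge\vartheta^{-i}$. There are at most $m\vartheta^i$ of them. By induction all cells satisfy $\omega(E)<\vartheta^{-i}$ after this round. After round $0$ no cube of $Z$ splits a cell, as required.

\emph{Step 4}.\quad Let $Y_0$ be the family of roots. Its cells are rings, so they satisfy $[E]\le\tau_1$. We obtain $Y_{j+1}$ from $Y_j$ by Step~3 with $Z=Z_{2^{j+1}}$. As soon as $2^{j+1}\ge\#\mathcal T_0$, we take $Z=\mathcal T_0$ instead and stop. The final cells are leaves, so the final operator is zero, whereas $S_{Y_0}=S^{\mathcal F}$. Thus $S^{\mathcal F}$ is the sum of the operators $S_j=S_{Y_j}-S_{Y_{j+1}}$.

Leaves are never cut. Hence all cells cut between $Y_j$ and $Y_{j+1}$ satisfy $[E]\le\tau_{2^j}$. By \eqref{kappa} and \eqref{round},
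\[
\|S_j\,|\,\mathfrak A\|^\kappa\lesssim\sum_{i\ge0}\big((2^j\vartheta^i)^\rho\tau_{2^j}\big)^\kappa\lesssim\big(2^{j\rho}\tau_{2^j}\big)^\kappa .
\]
This is \eqref{sub}. All rings used in the proof were formed from cubes of $\mathcal T_0$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-e}(ii), (iii)]
Let $\mathcal F$ increase to the family of all cubes of the grids. We first apply Proposition~\ref{prop-dec} and Lemma~\ref{lem-sub} to the positive kernel $k(|x-y|)$, which satisfies \eqref{ker}. By monotone convergence it defines a bounded operator. Hence $T_K$ exists, and $S^{\mathcal F}\to T_K$ strongly by dominated convergence. Lemma~\ref{lem-sub} now gives (ii).

For (iii) choose $1/p^*<\rho_0<\rho<\rho_1$. Then, for some $\varepsilon>0$,
\[
2^{j\rho}\,\Theta_{2^j}(\tau)\lesssim\sup_{l\ge0}2^{-\varepsilon|j-l|}\,2^{l\rho}\tau_{2^l}.
\]
So \eqref{upper} yields the sufficiency and the upper bound. The converse follows from (i), and for approximation numbers from (i) and Proposition~\ref{tools}(ii).
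\end{proof}

\section{Nuclear operators and embeddings}\label{sec-n}

\subsection{Arbitrary measures}

We call $K$ \emph{nuclear} if some operator from $L_p(\sigma)$ to $L_q(\mu)$ associated with $K$ is nuclear.

\begin{theorem}\label{thm-n}
Let $K$ be elliptic of order $\lambda>0$, and let $\sigma,\mu$ be arbitrary.
\begin{itemize}
\item[\upshape(i)] Let $q<p$ or $p=q=2$. Then $K$ is nuclear if, and only if, $\tau\in\ell_1$. In that case $T_K$ exists and $\nu(T_K)\sim\sum_n\tau_n$.
\item[\upshape(ii)] Let $p\le2\le q$. Then $K$ is nuclear if, and only if,
\[
\Sigma=\sup_{\phi,\psi}\ \sum_{n=1}^\infty\tau_n^{2,2}(\phi^2\sigma,\psi^2\mu)<\infty,
\]
where $\phi,\psi$ satisfy \eqref{dens}. In that case $T_K$ exists and $\nu(T_K)\sim\Sigma$.
\item[\upshape(iii)] Let $p\le q$. If $\tau\in\ell_{\tn,1}$, then $T_K$ exists and $\nu(T_K)\lesssim\|\tau\,|\,\ell_{\tn,1}\|$. If $K$ is nuclear, then $\tau\in\ell_{\tn,\infty}$.
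\end{itemize}
\end{theorem}

\begin{remark}
The conditions depend on $K$ only through its order. For instance, $(x-y)^{-1}$ defines a trace class operator from $L_2(\sigma)$ to $L_2(\mu)$ if, and only if, $|x-y|^{-1}$ does. This holds although multiplication of kernels by $\mathrm{sgn}(x-y)$ is unbounded on the trace class.
\end{remark}

\begin{proof}
\emph{Step 1}.\quad If $\tau\in\ell_{\tn,1}$, then $\sup_nn^{1/\tn}\tau_n<\infty$, and $1/\tn>1/p^*$. As in the last proof, $T_K$ exists and is the strong limit of the $S^{\mathcal F}$. Lemma~\ref{lem-sub} gives the upper bounds in (i) and (iii).

Let $p\le q$, so that $\frac1\tn=\frac1{p'}+\frac1q$. Let $f_i$ and $g_i$ lie in the unit balls of $L_p(\sigma)$ and $L_{q'}(\mu)$ and vanish outside disjoint sets $R_i$. Then
\begin{equation}\label{diag}
\big\|(\langle Tf_i,g_i\rangle)_i\,|\,\ell_\tn\big\|\le\nu(T).
\end{equation}
For operators of rank one this is H\"older's inequality, and the general case follows by summation. With Lemma~\ref{lem-test} we get $n^{1/\tn}\tau_n\lesssim\nu(T)$ for every associated $T$. This completes (iii).

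If $p=q=2$, then $\nu(T)=\sum_na_n(T)\gtrsim\sum_n\tau_n$ by Proposition~\ref{tools}(ii) and Theorem~\ref{thm-e}(i).

\emph{Step 2}.\quad Let $q<p$, and let $T$ be nuclear and associated with $K$. We prove $\sum_n\tau_n\lesssim\nu(T)$, using only Lemma~\ref{lem-test}. That lemma shows first that $\tau_1<\infty$. For each $j\ge0$ with $\tau_{2^j}>0$ we choose $2^j$ disjoint rings, said to be of level $j$, with test functions satisfying $\langle Tf_R,g_R\rangle=c_1\tau_{2^j}/2$. The measure
\[
\mathfrak m_j=\sum_{l<j}2^{(j-l)/2}\sum_{R\text{ of level }l}\big(|f_R|^p\sigma+|g_R|^{q'}\mu\big)
\]
has total mass at most $5\cdot2^j$. So at least half of the rings of level $j$ satisfy $\mathfrak m_j(R)\le10$. Let $\mathcal R$ be the collection of these rings, each labelled with its level. We claim that every subcollection $\mathcal J$ with $m$ elements satisfies
\begin{equation}\label{almost}
\Big\|\sum_{R\in\mathcal J}|f_R|\,\Big|\,L_p(\sigma)\Big\|\lesssim m^{1/p}\log(2m).
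\end{equation}

Choose an integer $h\sim\log(2m)$ with $10\cdot2^{-h/2}\le m^{-2p}$. Divide $\mathcal J$ into $h$ classes according to the level modulo $h$. If $R,R'$ are in one class and $R'$ has the higher level, then $\|f_R\chi_{R'}\,|\,L_p(\sigma)\|\le m^{-2}$. Remove from each ring all rings of its class which have a higher level. Within a class the remaining sets are disjoint, and the removed parts of the functions have total norm at most $1$. Each class thus contributes at most $m^{1/p}+1$, and \eqref{almost} follows. The same estimate holds for the $g_R$ in $L_{q'}(\mu)$, with $m^{1/q'}$ in place of $m^{1/p}$.

Let $u\in L_q(\mu)$ and $v\in L_{p'}(\sigma)$ have norm $1$. By \eqref{almost}, the $m$-th largest of the numbers $|\langle f_R,v\rangle|$, $R\in\mathcal R$, is $\lesssim m^{-1/p'}\log(2m)$. Likewise the $m$-th largest of the numbers $|\langle u,g_R\rangle|$ is $\lesssim m^{-1/q}\log(2m)$. Since $\frac1{p'}+\frac1q>1$, the rearrangement inequality gives
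\[
\sum_{R\in\mathcal R}|\langle f_R,v\rangle|\,|\langle u,g_R\rangle|\lesssim1 .
\]
Applying this to the terms of a nuclear representation of $T$, we arrive at
\[
\sum_j2^j\tau_{2^j}\lesssim\sum_{R\in\mathcal R}\langle Tf_R,g_R\rangle\lesssim\nu(T).
\]
This completes (i).

\emph{Step 3}.\quad We prove (ii). For $\phi,\psi$ as in \eqref{dens} and $T:L_p(\sigma)\to L_q(\mu)$, define
\[
\widetilde T:L_2(\phi^2\sigma)\to L_2(\psi^2\mu),\qquad\widetilde Tf=T(\phi^2f).
\]
By H\"older's inequality $\nu(\widetilde T)\le\nu(T)$. If $T$ is associated with $K$, so is $\widetilde T$. The lower bound for $p=q=2$ in Step~1 thus gives $\Sigma\lesssim\nu(T)$.

Conversely, let $\Sigma<\infty$ and $S=S^{\mathcal F}$. This operator is nuclear, as its kernel is smooth with compact support. Proposition~\ref{prop-dec} gives $\nu(\widetilde S)\lesssim\Sigma$. Moreover, $\widetilde S$ has the same trace norm as $\psi S\phi:L_2(\sigma)\to L_2(\mu)$. If $F$ is factorised as in Proposition~\ref{tools}(v), then
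\[
|\tr(SF)|=|\tr(\psi S\phi\,F_0)|\lesssim\Sigma\,\|F\| .
\]
Hence $\nu(S^{\mathcal F})\lesssim\Sigma$ for all $\mathcal F$. Applied to the kernel $k(|x-y|)$, this shows by monotone convergence that $T_K$ exists. Then $S^{\mathcal F}\to T_K$ strongly, and Proposition~\ref{tools}(iv) gives $\nu(T_K)\lesssim\Sigma$.
\end{proof}

\begin{example}\label{ex-sum}
Let $d=1$, $p\le q$, $K=|x-y|^{-\lambda}$ with $\lambda>0$, $m\ge2$, and
\[
\sigma=\sum_{j=1}^m\delta_{-2^j},\qquad\mu=\sum_{i=1}^m2^{i\lambda q}\delta_{2^i}.
\]
Then $T_K$ is the matrix $A_{ij}=(1+2^{j-i})^{-\lambda}\le1$ from $\ell_p^m$ to $\ell_q^m$. Among $n$ disjoint rings one contains at most $2m/n$ atoms. So Lemma~\ref{lem-test} gives $\tau_n\lesssim(m/n)^{1/\tn}$, and $\tau_n=0$ for $n>m$. On the other hand $A_{ij}-A_{ji}\ge c>0$ for $i>j$. We apply Proposition~\ref{tools}(iv) with the discrete Hilbert transform, whose norm from $\ell_q^m$ to $\ell_p^m$ is $\lesssim m^{1/p-1/q}$. This yields
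\[
\nu(T_K)\gtrsim m^{1/\tn}\log m,\qquad\text{whereas}\qquad\|\tau\,|\,\ell_{\tn,u}\|\lesssim m^{1/\tn}(\log m)^{1/u}.
\]
Thus the upper bound in (iii) fails for every second index $u>1$. The example also shows that rings cannot be replaced by cubes, since of two disjoint intervals at most one carries both measures.
\end{example}

\subsection{Weighted spaces}\label{sec-w}

Let $s>0$ and $\lambda=d-s$, let $w$ and $\sigma$ be as in Definition~\ref{def-H}, and let $\mu$ be arbitrary. We define $\bar\tau_n$ as in Definition~\ref{def-tau}, but admit only rings $Q\setminus Q'$ with $\ell(Q)\le8d$. We also put
\[
b_m=\sigma(Q_m)^{1/p'}\mu(Q_m)^{1/q},\qquad m\in\Z^d .
\]

\begin{theorem}\label{thm-w}
Let $\id:H^s_p(\rn,w)\to L_q(\mu)$ be the embedding \eqref{emb}.
\begin{itemize}
\item[\upshape(i)] If $q<p$, then $\id$ exists and is nuclear if, and only if, $\bar\tau\in\ell_1$.
\item[\upshape(ii)] If $p\le q$ and $s>d$, then $\id$ exists and is nuclear if, and only if, $b\in\ell_\tn$.
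\item[\upshape(iii)] If $p\le q$, $s\le d$ and $\mu$ has a non-zero absolutely continuous part, then $\id$ is not nuclear.
\item[\upshape(iv)] If $s<d$, then Theorem~\ref{thm-e} holds for $\id$, with $\bar\tau$ in place of $\tau$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\mathrm d\mu=v\,\mathrm dx\ne0$, parts (i)--(iii) cover all $s,p,q$ and give the criterion stated in the Introduction. Parts (ii) and (iii) are the easy ones, and (ii) lies in the range of smoothness considered by Parfenov \cite{Pa}. If $v\equiv1$ and $w(x)\sim|x|^\beta$ at infinity, then $b\in\ell_\tn$ means $\beta/p>d/\tn$. This is the condition at infinity found in \cite{HS2}.
\end{remark}

\begin{proof}
By Remark~\ref{rem-H} we have to study $T_K$ for $K(x,y)=G_s(x-y)$.

\emph{Step 1}.\quad Lemma~\ref{lem-test} applies to all admitted rings, and Proposition~\ref{prop-det} needs only \eqref{ker}. Hence the proof of Theorem~\ref{thm-e}(i) gives the lower estimates in (iv). Step~2 of the proof of Theorem~\ref{thm-n} is valid for all $\lambda\in\R$ and gives the necessity in (i).

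\emph{Step 2}.\quad For the upper estimates in (i) and (iv) we write
\[
K(x,y)=K(x,y)\sum_{\ell(P)\le1}\theta_P(x,y)+\Psi(x-y),
\]
where $\Psi=G_s\cdot(1-\sum_{j\ge0}\eta(2^j\cdot))$ is a non-negative Schwartz function. The finite partial sums of the first term are uniformly subordinate to $\bar\tau$ by Proposition~\ref{prop-dec}. We show the same for the kernels
\begin{equation}\label{far}
\sum_{|m|\le l}\chi_{Q_m}(x)\,\Psi(x-y),\qquad l\in\N .
\end{equation}

Let $Q_m^*$ be the cube of side length $8d$ concentric with $Q_m$, and let $m'=m+(3d,0,\dots,0)$. We take $z=z_{Q_{m'}}$ and $r=\sqrt d$ in \eqref{M1}. With \eqref{temp} this gives $[Q_m^*]\gtrsim b_m$. Among any $n$ of the cubes $Q_m^*$ at least $\lceil n/C\rceil$ are disjoint. So the $n$-th largest of the numbers $b_m$, $|m|\le l$, is $\lesssim\bar\tau_{\lceil n/C\rceil}$. We can therefore divide $\{|m|\le l\}$ into sets $I_j$, $j\ge0$, with $\#I_j\lesssim2^j$ and $b_m\lesssim\bar\tau_{2^j}$ on $I_j$.

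For $h\in\Z^d$ we expand $\Psi(x-y)$ on $Q_m\times Q_{m+h}$ in a Fourier series as before. By \eqref{temp} the terms are rank one kernels of norm at most $c_{h,\xi}b_m$, where $c_{h,\xi}$ decreases rapidly in both indices. For fixed $h$ and $\xi$, their sum over $m\in I_j$ factors through $\id_{\#I_j}$ with constant $\lesssim c_{h,\xi}\bar\tau_{2^j}$. Now \eqref{kappa} gives \eqref{sub} for \eqref{far}.

Thus $K$ is the increasing limit of non-negative kernels whose operators are uniformly subordinate to $\bar\tau$. Lemma~\ref{lem-sub} and monotone convergence show that $T_K$ exists and is their strong limit. The same lemma gives the sufficiency in (i) and the analogue of \eqref{upper}. The statement on Lorentz scales in (iv) follows as before.

\emph{Step 3}.\quad We prove (ii). The necessity follows from \eqref{diag}, applied to the normalised characteristic functions of the cubes $Q_m$, because $G_s(x)\ge c>0$ for $|x|\le\sqrt d$.

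Let $b\in\ell_\tn$. By Proposition~\ref{tools}(iii) and \eqref{temp}, the kernel
\[
X_h(x,y)=\sum_m\chi_{Q_m}(x)\chi_{Q_{m+h}}(y)
\]
has nuclear norm $\lesssim\langle h\rangle^\gamma\|b\,|\,\ell_\tn\|$. Multiplication by $e^{\mathrm i\xi\cdot(x-y)}$, $\xi\in\rn$, does not change this norm. Let $\zeta\in C_0^\infty(\rn)$ equal $1$ on $[-1,1]^d$, and put $G^h=G_s\,\zeta(\cdot+h)$. Then $KX_h=G^h(x-y)X_h$. The Fourier transform of $G^h$ is integrable since $s>d$, and its $L_1$-norm decreases rapidly in $h$. By Fourier inversion the nuclear norms of the non-negative kernels $KX_h$ are summable. Their sum is $K$.

\emph{Step 4}.\quad We prove (iii). Choose a bounded set $E$ with $|E|>0$ on which both $\sigma$ and $\mu$ are comparable to Lebesgue measure. Suppose that $\id$ is nuclear. As $L_q(E)\hookrightarrow L_p(E)$, the operator $S$ with kernel $G_s(x-y)$ is then nuclear in $L_p(E)$. Let $F_j$ be the operator of averaging over the sets $E\cap Q$ of positive measure, $Q\in\mathcal D^0_j$. It has finite rank and norm $1$, so
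\[
\nu(S)\ge\tr(SF_j)=\sum_Q\frac1{|E\cap Q|}\iint_{(E\cap Q)^2}G_s(x-y)\dint x\dint y\ge|E|\inf_{0<|x|\le2^{-j}\sqrt d}G_s(x).
\]
For $s\le d$ the right-hand side tends to infinity with $j$, a contradiction.
\end{proof}

\begin{remark}\label{rem-open}
Some questions remain. For general measures and $2<p\le q$ or $p\le q<2$, Theorem~\ref{thm-n} determines nuclearity only up to the second Lorentz index. This gap does not occur for the embeddings into $L_q(\rn,v)$, by Theorem~\ref{thm-w}. We have not determined the entropy numbers for $s\ge d$, or for sequences $\tau$ outside the scales $\ell_{1/\rho,u}$, $\rho>1/p^*$. The endpoint exponents $p,q\in\{1,\infty\}$ are not treated either.
\end{remark}

\end{document}
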